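\documentclass[reprint,cha,aip,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lr}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{The detection limit for weak nonlinearities and a network test that attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weakest nonlinearity that can be detected in a noisy time series is determined. A rapidly mixing signal of amplitude $m$ is added to Gaussian autoregressive noise and observed through an unknown monotone function. If $q\ge3$ is the order of its first nonvanishing higher cumulant, no test can tell $N$ data points from a linear process when $m\ll N^{-1/(2q)}$. At this scale, the largest possible discrimination power is found in closed form. A weighted symbolic network combined with surrogates comes arbitrarily close to it. For the $x$ coordinate of the Lorenz system, detection is impossible below $N^{-1/8}$, and this exponent is sharp for all stepsizes outside a discrete set.
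\end{abstract}

\maketitle

\begin{quotation}
When a test finds no nonlinearity in a noisy record, either the measure was poorly chosen or the record holds too little information. A comparison of a few measures cannot decide between the two. Here we derive a bound on the power of all tests, whatever measure and surrogates they use, and construct a network measure that reaches it for long records. No test that keeps its nominal size, including one based on the prediction error, can then do better. For the Lorenz system, halving the detectable amplitude takes 256 times as much data.
\end{quotation}

\section{Introduction}

The method of surrogates tests the null hypothesis that a time series is a linear Gaussian process seen through a monotone measurement function \cite{theiler,schreiber96,rath12}. Its outcome depends on the measure of nonlinearity. Measures are usually ranked by numerical benchmarks, in which the nonlinear prediction error (NLPE) \cite{sugihara} has done particularly well \cite{schreiber97}.

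Laut and R\"ath \cite{laut} extended this comparison to recurrence networks \cite{donner} and symbolic networks \cite{sun}. They mixed a Lorenz signal into autoregressive (AR) noise and recorded the discrimination power as a function of the mixing parameter. The networks did about as well as the NLPE, and on astronomical data they were less robust. Further network measures have since been examined numerically \cite{jacob}. Such studies leave open how much power is available, and whether a network can exhaust it.

Part of the answer is suggested by higher-order spectra. The power of polyspectral detectors as a function of the signal-to-noise ratio is known \cite{hinich,garth}, and matched polyspectral statistics are used for weak non-Gaussianity in cosmology \cite{babich}. Bounds on \emph{all} tests are known for independent observations. There, models whose moments first differ at order $q$ have a relative entropy of order $m^{2q}$ per observation \cite{bandeira,balanov}. Markov-dependent latent variables have been treated in multi-target detection \cite{abraham}. For a wide class of stationary signals, the relative entropy rate to the Gaussian process with the same spectrum is $o(m^2)$ \cite{pinsker}. We are not aware of a sharp bound for deterministic chaos. Since a chaotic record is fixed by one initial condition, a test might conceivably gain by tracking the orbit over long times.

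We prove that there is no such gain. We obtain the exact asymptotic bound on the discrimination power, including the loss caused by the unknown measurement function. We then show that a symbolic network attains the bound, and that the results apply to the Lorenz flow itself.

Section~\ref{sec:methods} defines the test and Sec.~\ref{sec:data} the data model. Section~\ref{sec:results} states and proves the results, whose scope is discussed in Sec.~\ref{sec:discussion}. All results are analytical.

\section{Methods}
\label{sec:methods}

\subsection{Networks}

Let $R_t$ be the rank of $y_t$ among $y_1,\dots,y_N$, and let $\Phi$ be the standard normal distribution function. The series is remapped to $z_t=\Phi^{-1}(R_t/(N+1))$. Thresholds $b_1<\dots<b_{Q-1}$, one of which is zero, divide the real line into $Q$ bins that are closed on the right.

The nodes of the network are words of $L-1$ consecutive bin numbers. A word $\gamma$ of length $L\ge2$ is a link from its first $L-1$ letters to its last $L-1$ letters. Its weight $\hat p(\gamma)$ is the fraction of windows of length $L$ in which it occurs. For $L=2$ this is a quantile transition network \cite{campanharo}. Unlike Ref.~\onlinecite{laut} we keep the weights, because with fixed quantile bins the noise eventually creates every possible link.

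\subsection{Measures}

Let $p_r(\gamma)$ be the probability of $\gamma$ for a centered Gaussian process of unit variance and autocorrelation $r$. Two of its values at lag $k$ have opposite signs with probability $\arccos(r_k)/\pi$. We therefore set
\begin{equation}
\hat r_k=\cos(\pi\nu_k),
\end{equation}
where $\nu_k$ is the fraction of pairs $(z_t,z_{t+k})$ with exactly one positive member. The two measures are
\begin{align}
M_W&=\sum_\gamma W(\gamma)\,[\hat p(\gamma)-p_{\hat r}(\gamma)],\\
M_0&=\sum_\gamma|\hat p(\gamma)-p_{\hat r}(\gamma)|.
\end{align}
The coefficients $W$ will be matched to the signal, whereas $M_0$ needs no such template. Both measures are set to zero if $\hat r_1,\dots,\hat r_{L-1}$ do not give a positive definite correlation matrix. Comparing a binned statistic with its Gaussian prediction follows an idea used by Palu\v{s} for redundancies \cite{palus}.

\subsection{Surrogate algorithm}

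We use typical-realization surrogates \cite{prichard}. These are $B$ independent Gaussian series of length $N$ whose autocorrelation is $\hat r_k$ up to lag $\lceil\ln N\rceil$ and zero beyond. If no such process exists, the null hypothesis is kept. Each surrogate is processed exactly like the data and yields a value $M^*$. The null hypothesis is rejected if
\begin{equation}
\label{eq:test}
\frac{1+\#\{M^*\ge M\}}{B+1}\le\alpha
\quad\text{and}\quad \sqrt N M>\eta .
\end{equation}
We take $0<\alpha<1/2$ and let $B\to\infty$ with $N$. The constant $\eta$ only excludes degenerate cases. It may be any number between $0$ and $c_\alpha=\Phi^{-1}(1-\alpha)$.

\section{Data model}
\label{sec:data}

The observed series is
\begin{equation}
\label{eq:model}
y_t=h(v_t),\qquad v_t=s_t+m\,x_t ,
\end{equation}
with an unknown, strictly increasing $h$. The noise $s$ is a stationary Gaussian AR process of order $d\ge0$, with mean zero, unit variance, autocorrelation $r$, and spectrum $S(\omega)=\sum_k r_ke^{-ik\omega}$. Its normalized innovations are $e=\F s$, where $\F$ is the finite whitening filter. The choice $d=1$ and $h(v)=v\sqrt{|v|}$ gives the noise of Ref.~\onlinecite{laut}. There the distortion precedes the mixing. Here it follows the mixing, so that a linear signal always satisfies the null hypothesis.

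The signal $x$ is stationary, bounded, centered, and independent of $s$. For a function $g$ of finitely many variables, let $\|g\|$ be $\sup|g|$ plus the sum of its Lipschitz constants in the separate variables. We assume that for all $K$ and $A$
\begin{equation}
\label{eq:mix}
\big|\Cov\big(x_{t_1}\cdots x_{t_K},\,g(x_n,\dots,x_{n'})\big)\big|
\le C_{K,A}\,n^{-A}\|g\|
\end{equation}
whenever $t_1,\dots,t_K\le0<n\le n'$. This is a weak dependence condition of the type introduced in Ref.~\onlinecite{doukhan}. By the functional correlation bound of Ref.~\onlinecite{fleming}, it holds for dynamically H\"older observables of mixing maps modeled by Young towers with exponential tails, such as mixing Axiom~A attractors. Section~\ref{sec:lorenz} establishes it for the Lorenz flow.

The \emph{Gaussian twin} of the data is obtained by replacing $x$ with the Gaussian process of the same mean and covariance. It satisfies the null hypothesis. We write $P$ for the law of $(v_1,\dots,v_N)$ and $G$ for that of the twin.

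Let $q\ge3$ be such that all cumulants of $x$ of orders $3,\dots,q-1$ vanish. Let $\kappa(\mathbf t)$, with $\mathbf t=(t_1,\dots,t_q)$, be the cumulant of order $q$. By Eq.~(\ref{eq:mix}), moments factorize across the largest gap in $\mathbf t$ up to a rapidly decaying error. Hence $\kappa$ decays faster than any power of the diameter of $\mathbf t$.

A \emph{kernel} is a symmetric, translation invariant function on $\mathbb Z^q$. We use the scalar product
\begin{equation}
(a,a')=\frac1{q!}\sum_{\mathbf t:\,t_1=0}a(\mathbf t)\,a'(\mathbf t).
\end{equation}
Besides $\kappa$, we need the kernel
\begin{equation}
\zeta(\mathbf t)=\sum_{j=1}^q\prod_{i\ne j}r_{t_i-t_j},
\end{equation}
which describes a weak static distortion of the noise. A tilde means that $\F$ is applied in each argument. Define
\begin{equation}
\label{eq:I}
I=(\tilde\kappa,\tilde\kappa),\qquad
I_*=I-\frac{(\tilde\kappa,\tilde\zeta)^2}{(\tilde\zeta,\tilde\zeta)} .
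\end{equation}
In terms of the polyspectrum $\hat\kappa$, Parseval's identity gives
\begin{equation}
I_*=\min_\theta\frac1{q!}\left\langle
\frac{|\hat\kappa-\theta\sum_j\prod_{i\ne j}S(\omega_i)|^2}{S(\omega_1)\cdots S(\omega_q)}
\right\rangle ,
\end{equation}
where the average runs over frequencies that sum to zero modulo $2\pi$. Thus $I_*>0$ unless $\kappa$ is a multiple of $\zeta$.

The size of the test is studied along \emph{regular null sequences}. These are stationary Gaussian processes whose autocorrelations $r^{(N)}$ converge in $\ell^1$ to an autocorrelation with strictly positive spectrum. The limit need not be autoregressive. Any fixed process with such an autocorrelation is an example, and so is the twin for $m\to0$.

\section{Results}
\label{sec:results}

\subsection{Detection limit}

The amplitude $m$ depends on $N$, and all limits are taken for $N\to\infty$. Tests may be randomized, so every surrogate algorithm is covered.

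\begin{theorem}
\label{th:bound}
Let $\sqrt N m^q\to\lambda<\infty$.

(i) If $\lambda=0$, the total variation distance between $P$ and $G$ tends to zero. No test then tells the data from the twin, even if $h$, the noise, and the dynamics are known.

(ii) Suppose that a test rejects the twin with probability at most $\alpha+o(1)$, uniformly in $h$. Then its discrimination power is at most
\begin{equation}
\label{eq:envelope}
\Phi\big(\lambda\sqrt{I_*}-c_\alpha\big)+o(1).
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:net}
(i) For either measure, the test (\ref{eq:test}) has size at most $\alpha+o(1)$ along every regular null sequence, uniformly in $h$.

(ii) Let $0<\varepsilon<\sqrt{I_*}$. There are a network, coefficients $W$, and a number $\beta_*>\sqrt{I_*}-\varepsilon$ such that the power of $M_W$ tends to $\Phi(\lambda\beta_*-c_\alpha)$ whenever $\sqrt Nm^q\to\lambda<\infty$.

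(iii) On this network, and on any network with additional thresholds or longer words, the power of $M_0$ tends to one if $\sqrt Nm^q\to\infty$ and $m\ln N\to0$.
\end{theorem}

\begin{theorem}
\label{th:lorenz}
Let $x$ be the first coordinate of the classical Lorenz attractor under its physical measure, sampled with stepsize $\delta t>0$. The assumptions of Sec.~\ref{sec:data} hold with $q=4$. For given noise, $I_*>0$ for all but finitely many $\delta t$ in each bounded interval. For these stepsizes the detection limit is $m\asymp N^{-1/8}$.
\end{theorem}

An explicit example is the map $x_{t+1}=2x_t^2-1$ in white noise. Here $x_t=\cos\vartheta_t$, with a uniform angle that doubles at each step, and the covariance in Eq.~(\ref{eq:mix}) vanishes once $2^n>K$. The only nonzero third moment is $\E\,x_t^2x_{t+1}=1/4$, so $q=3$ and $I_*=1/32$. A power of 95\,\% at $\alpha=0.05$ thus requires $N\simeq346/m^6$ as $m\to0$.

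In the proofs, $C$ denotes constants independent of $N$, and colons denote Wick products. We use standard facts on Wiener chaos \cite{janson}.

\subsection{Relative entropy}

In this subsection $\sqrt Nm^q\to\lambda<\infty$. The whitened series is $w_t=e_t+mu_t$ with $u=\F x$. The process $u$ is bounded, obeys Eq.~(\ref{eq:mix}), and has the $q$th cumulant $\tilde\kappa$. Put
\begin{equation}
n=\lceil N^{1/(2q(q+1))}\rceil,\quad\text{so that}\quad n^{q+1}m^2\to0 .
\end{equation}
The first lemma rules out any gain from tracking the orbit beyond $n$ steps.

\begin{lemma}
\label{lem:forget}
For $n\le k\le N$, the mutual information of $w_0$ and $(w_{n+1},\dots,w_k)$, given $w_1,\dots,w_n$, is at most $CN^{-2}$.
\end{lemma}

\begin{proof}
Let $\pi_t$ and $\pi'_t$ be the averages over the conditional law of $u$ given $w_t,\dots,w_k$ and given $w_t,\dots,w_n$, respectively. Set
\[
\delta_t(K)=\sup_f\E|\pi_tf-\pi'_tf| ,
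\]
where $f$ runs over monomials of degree at most $K$ in the $u_j$ with $j<t$. Let $\ell=\lceil\sqrt n\rceil$ and $1\le t\le n-\ell$.

For such $f$, the quantity $\E|\pi_{t+\ell}f-\E f|$ is the supremum of $\Cov(f,g_0(w_{t+\ell},\dots,w_k))$ over $|g_0|\le1$. Averaging $g_0$ over the noise gives a function $g(u_{t+\ell},\dots,u_k)$ with $\|g\|\le1+Nm$. Equation~(\ref{eq:mix}) with a large $A$ now yields
\begin{equation}
\label{eq:decouple}
\E|\pi_{t+\ell}f-\E f|\le CN^{-2}.
\end{equation}
The same holds for $\pi'$.

By Bayes' rule,
\[
\pi_tf=\frac{\pi_{t+\ell}(fe^V)}{\pi_{t+\ell}(e^V)},\quad
V=\sum_{j=t}^{t+\ell-1}\Big(mu_jw_j-\frac{m^2u_j^2}2\Big),
\]
and likewise for $\pi'$. The $w_j$ in $V$ are held fixed in these averages. Outside an event of probability $O(N^{-2})$, they all obey $|w_j|\le\ell$. The coefficients of $V$, as a polynomial in $u$, then have deterministic bounds whose sum is at most $Cmn\le C\rho$, where $\rho=N^{-1/(4q)}$.

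Take $J=8q$, so that $\rho^J=N^{-2}$. Taylor expansion gives $e^V=1+\Pi+O(N^{-2})$. Here $\Pi$ is a polynomial of degree at most $2J$ in $u_t,\dots,u_{t+\ell-1}$, and its coefficients again have deterministic bounds of sum at most $C\rho$. Both denominators are close to one. With $\mathcal D=\pi_{t+\ell}-\pi'_{t+\ell}$, we get
\[
|\pi_tf-\pi'_tf|\le C\big(|\mathcal Df|+|\mathcal D(f\Pi)|+|\mathcal D\Pi|+N^{-2}\big).
\]
Taking expectations and using Eq.~(\ref{eq:decouple}) for the first term,
\[
\delta_t(K)\le CN^{-2}+C\rho\,\delta_{t+\ell}(K+2J).
\]
For large $N$ we have $J\ell<n$, so this can be iterated $J$ times. As $u$ is bounded, it follows that $\delta_1(K)\le CN^{-2}$ for each fixed $K$.

Relative to the standard normal density, the two conditional densities of $w_0$ are $f_1(w)=\pi_1\exp(mu_0w-m^2u_0^2/2)$ and its analogue $f_2$ for $\pi'_1$. Both lie between $e^{-C(1+|w|)}$ and $e^{C(1+|w|)}$. Their relative entropy is therefore at most
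\[
\int\frac{(f_1-f_2)^2}{f_2}\,d\Phi\le C\int|f_1-f_2|\,e^{C|w|}\,d\Phi .
\]
Expanding the exponential once more gives
\[
|f_1-f_2|\le Ce^{C|w|}\Big(m^J+\sum_{j\le2J}|\pi_1u_0^j-\pi_1'u_0^j|\Big).
\]
The expected relative entropy, which is the conditional mutual information, is thus $O(N^{-2})$.
\end{proof}

Let $\KL_j$ be the relative entropy of $(w_1,\dots,w_j)$ with respect to its Gaussian twin.

\begin{lemma}
\label{lem:short}
Uniformly in $j\le n+1$,
\[
\KL_j=\frac{m^{2q}}{2\,q!}\sum_{\mathbf t\in[1,j]^q}\tilde\kappa(\mathbf t)^2+o(m^{2q}).
\]
\end{lemma}

\begin{proof}
We use a moment expansion, as for independent data \cite{bandeira}, and keep track of the dimension. Densities, integrals, and norms refer to the standard Gaussian measure on $\mathbb R^j$. The two densities $f_P$ and $f_G$ have the form
\[
\sum_{i\ge0}\frac{m^i}{i!}\sum_{t_1,\dots,t_i}\E(u_{t_1}\cdots u_{t_i})\,{:}w_{t_1}\cdots w_{t_i}{:}\,.
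\]
In both cases the moments are at most $C^i\sqrt{i!}$ in modulus. The $i$th term therefore has $L^2$ norm at most $(Cm\sqrt n)^i$. By hypercontractivity, its $L^4$ norm obeys a bound of the same form. The moments agree below order $q$ and differ by $\tilde\kappa$ at order $q$. Hence $\|f_P-f_G\|_4\le C(nm^2)^{q/2}$ and, by orthogonality,
\[
\|f_P-f_G\|_2^2=\frac{m^{2q}}{q!}\sum_{\mathbf t}\tilde\kappa(\mathbf t)^2+O\big((nm^2)^{q+1}\big).
\]

Let $\Gamma$ be the covariance matrix of $u$, and put $T=1-(1+m^2\Gamma)^{-1}$, so that $0\le T\le m^2\Gamma$. Then $1/f_G=\det(1+m^2\Gamma)^{1/2}e^{-w\cdot Tw/2}$. This gives $1/f_G\le C$ and $\|1/f_G-1\|_2\le Cnm^2$.

For $z\ge0$ one has $|z\ln z-z+1-(z-1)^2/2|\le|z-1|^3$. We insert $z=f_P/f_G$ and integrate against $f_G$:
\begin{multline*}
\big|\KL_j-\tfrac12\|f_P-f_G\|_2^2\big|\\
\le Cnm^2\|f_P-f_G\|_4^2+C\|f_P-f_G\|_4^3 .
\end{multline*}
All errors are $O((nm^2)^{q+1})=o(m^{2q})$.
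\end{proof}

The series and its twin have equal means and covariances, so $\KL_j$ is the difference of their entropies. Thus $\KL_{k+1}-\KL_k$ is the conditional entropy of $w_0$ given $w_1,\dots,w_k$ for the twin, minus the same quantity for the data. As $k$ grows beyond $n$, the first term cannot increase. By Lemma~\ref{lem:forget}, the second falls by at most $CN^{-2}$. Therefore
\[
\KL_N\le \KL_n+(N-n)\big(\KL_{n+1}-\KL_n+CN^{-2}\big).
\]
The tuples in $[1,n+1]^q\setminus[1,n]^q$ contain each translation class at most once. Lemma~\ref{lem:short} then gives $\KL_{n+1}-\KL_n\le m^{2q}(I/2+o(1))$, as well as $\KL_n\to0$. Hence $\limsup\KL_N\le\lambda^2I/2$.

The vector $(v_1,\dots,v_N)$ is equivalent to $(v_1,\dots,v_d,w_{d+1},\dots,w_N)$. Replacing its first $d$ entries by $s_1,\dots,s_d$ changes its law by $O(m)$ in total variation, as is seen by conditioning on the signal. These entries are then independent of the rest and have the same law in both models. We obtain laws $P'$ and $G'$ within $O(m)$ of $P$ and $G$ with
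\begin{equation}
\label{eq:KL}
\limsup\KL(P'\|G')\le\lambda^2I/2 .
\end{equation}
Theorem~\ref{th:bound}(i) follows from Pinsker's inequality.

\subsection{Time averages}

Let $\psi$ be a function of a window of length $L$. We assume that it is either continuous with polynomial growth or a step function on a finite grid of thresholds. Write $\psi_t$ for its translates and $\bar\psi$ for its average over all windows. Define
\begin{align}
\lr\psi\chi&=\sum_t\Cov\big(\psi_0(s),\chi_t(s)\big),\\
\beta(\psi)&=\frac1{q!}\sum_{\mathbf t\in[1,L]^q}\kappa(\mathbf t)\,\partial_{t_1}\cdots\partial_{t_q}\Psi(0),
\end{align}
where $\Psi(c)=\E\,\psi(s+c)$ for $c\in\mathbb R^L$.

For any square integrable functions $g_t$ of the $t$th window of a stationary Gaussian process,
\begin{equation}
\label{eq:var}
\Var\sum_tg_t\le L\,\frac{\max S}{\min S}\sum_t\Var g_t .
\end{equation}
For linear $g_t$, this follows from the Cauchy--Schwarz inequality, since each time lies in at most $L$ windows. The linear case says that $\sum_t\Pi_t\le L\max S/\min S$, where $\Pi_t$ projects onto the span of the $t$th window. On the $j$th chaos, $\sum_t\Pi_t^{\otimes j}\le\sum_t\Pi_t\otimes1$, which gives the general case.

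It follows that $\lr\cdot\cdot$ is continuous in $L^2$ for fixed $L$. So is $\beta$, because the derivatives can be moved onto the Gaussian density. Part (i) of the next lemma is a version of the theorem of Breuer and Major \cite{breuer}.

\begin{lemma}
\label{lem:avg}
(i) Along a regular null sequence, $\sqrt N(\bar\psi-\E\psi)$ is asymptotically normal, jointly for finitely many $\psi$. The covariance is $\lr\cdot\cdot$, evaluated for the limiting autocorrelation.

(ii) Let $m\to0$. Let $\psi^N=\psi$, or let $\psi^N$ arise from a step function $\psi$ by moving its thresholds by $o(1)$. Under $P$,
\begin{multline}
\label{eq:avg}
\overline{\psi^N}(v)-\E_G\psi^N=\bar\psi(s)-\E\psi(s)+m^q\beta(\psi)\\
+o_P(N^{-1/2}+m^q).
\end{multline}
Under $G$ the same holds without the term $m^q\beta(\psi)$.
\end{lemma}

\begin{proof}
(i) For polynomials, the diagram formula and the $\ell^1$ convergence show that all cumulants of $\sum_t\psi_t$ are $O(N)$, and that the normalized covariances converge. Equation~(\ref{eq:var}) extends the result to general $\psi$ by approximation in $L^2$.

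(ii) Condition on the signal. By Eq.~(\ref{eq:var}), the expected conditional variance of $\overline{\psi^N}(s+mx)-\bar\psi(s)$ is at most
\[
CN^{-1}\,\E[\psi^N(s+mx)-\psi(s)]^2=o(1/N).
\]
The conditional mean of $\overline{\psi^N}(s+mx)$ is the time average of $\Psi^N(mx)$, where $\Psi^N(c)=\E\psi^N(s+c)$. The derivatives of $\Psi^N$ grow at most polynomially, uniformly in $N$, and converge to those of $\Psi$.

Expand $\Psi^N$ to order $q$. The remainder is $O(m^{q+1})$ in mean. The time average of the Taylor polynomial fluctuates by $O(mN^{-1/2})$, since monomials of the signal have summable covariances in both models. Its expectations under $P$ and $G$ differ by $m^q\beta(\psi^N)$, and $\beta(\psi^N)\to\beta(\psi)$.
\end{proof}

Two families of window functions are needed. For a kernel $a$ of finite range, let
\begin{equation}
\psi_a=\frac1{q!}\sum_{\mathbf t:\,\min t_i=d+1}a(\mathbf t)\,{:}e_{t_1}\cdots e_{t_q}{:}\,.
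\end{equation}
Through $e=\F s$, this is a polynomial in a finite window $s_1,\dots,s_L$. For a smooth function $\xi$, let
\begin{equation}
\chi_\xi=\xi(s_0)\,s_0^\dagger-\xi'(s_0),\qquad s^\dagger=\F^*\F s .
\end{equation}
Since $\Cov(s_j^\dagger,s_t)=\delta_{jt}$, Gaussian integration by parts gives, for smooth $\psi$,
\begin{equation}
\label{eq:parts}
\lr\psi{\chi_\xi}=\sum_j\E[\xi(s_j)\,\partial_j\psi].
\end{equation}

Let $H=\mathrm{He}_{q-1}/(q-1)!$, where $\mathrm{He}$ denotes the monic Hermite polynomials. Then $\chi_H={:}s_0^{q-1}s_0^\dagger{:}/(q-1)!$. Assign to an element $\psi$ of the $q$th chaos the kernel $\sum_j\E[\psi_j\,e_{t_1}\cdots e_{t_q}]$. By Wick's rule, this assignment turns $\lr\cdot\cdot$ into $(\cdot,\cdot)$. It sends $\psi_a$ to $a$ and $\chi_H$ to $\tilde\zeta$. Moreover, the mean of a shifted Wick product is the product of the shifts. Thus
\begin{equation}
\label{eq:gram}
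\begin{aligned}
\lr{\psi_a}{\psi_a}&=(a,a),&\lr{\psi_a}{\chi_H}&=(a,\tilde\zeta),\\
\lr{\chi_H}{\chi_H}&=(\tilde\zeta,\tilde\zeta),&\beta(\psi_a)&=(a,\tilde\kappa).
\end{aligned}
\end{equation}

\subsection{Bound on the discrimination power}

We now prove Theorem~\ref{th:bound}(ii). The first step shows that one statistic carries nearly all the information allowed by Eq.~(\ref{eq:KL}).

Let $a$ be $\tilde\kappa$ truncated to a finite range, and put $\Delta=\lambda\sqrt N(\bar\psi_a-\E_G\psi_a)$. By Lemma~\ref{lem:avg} and Eq.~(\ref{eq:gram}), $\Delta$ is asymptotically normal with variance $\sigma^2=\lambda^2(a,a)$. Its limiting mean is $0$ under $G$ and $\sigma^2$ under $P$.

Let $\Delta_R$ be $\Delta$ clipped to $[-R,R]$. Define probability laws $\tilde P\propto e^{\Delta_R}G$ and $\tilde P'\propto e^{\Delta_R}G'$. Then
\[
\KL(P'\|\tilde P')=\KL(P'\|G')-\E_{P'}\Delta_R+\ln\E_{G'}e^{\Delta_R}.
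\]
For $N\to\infty$ and then $R\to\infty$, the upper limit of the right side is at most $\lambda^2[I-(a,a)]/2$. By Pinsker's inequality, the asymptotic distance between $P$ and $\tilde P$ is arbitrarily small if $R$ and the range of $a$ are large.

The second step constructs a least favorable measurement function, as is usual in semiparametric statistics \cite{vaart}. Let $\xi$ be smooth with compact support. For large $N$ the map $v\mapsto v-\xi(v)/\sqrt N$ is increasing. Let $G_\xi$ be the law of the twin after the inverse map has been applied to each entry. This only changes $h$, so the test rejects under $G_\xi$ with probability at most $\alpha+o(1)$.

Write $\Sigma$ for the covariance matrix of $G$, and $\xi_t=\xi(v_t)$. A change of variables gives
\begin{multline*}
\ln\frac{dG_\xi}{dG}=\frac1{\sqrt N}\Big[\xi\cdot\Sigma^{-1}v-\sum_t\xi_t'\Big]\\
-\frac1{2N}\Big[\xi\cdot\Sigma^{-1}\xi+\sum_t\xi_t'^2\Big]+O(N^{-1/2}).
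\end{multline*}
The first bracket has mean zero under $G$. The matrix $\Sigma^{-1}$ is within $O(m^2)$, in operator norm, of the inverse covariance of $s$. The latter equals $\F^*\F$ apart from finitely many corner entries. By the Gaussian Poincar\'e inequality, replacing $\Sigma^{-1}$ with $\F^*\F$ changes the first bracket by a term of variance $O(Nm^4+1)=o(N)$.

The second bracket divided by $N$ tends in probability to $\E[(\F\xi(s))_0^2+\xi'(s_0)^2]$. By Eq.~(\ref{eq:parts}) and one more integration by parts, this equals $\lr{\chi_\xi}{\chi_\xi}$. Hence, under $G$,
\[
\ln\frac{dG_\xi}{dG}=\sqrt N(\bar\chi_\xi-\E_G\chi_\xi)-\tfrac12\lr{\chi_\xi}{\chi_\xi}+o_P(1).
\]

For every $\mu>0$, the rejection probability under $\tilde P$ is at most
\[
\mu\alpha+\E_G\Big(\frac{d\tilde P}{dG}-\mu\frac{dG_\xi}{dG}\Big)_++o(1).
\]
The integrand is bounded, so its limit follows from Lemma~\ref{lem:avg}. Now let $R\to\infty$ and $a\to\tilde\kappa$. Let $\xi$ tend to $\lambda\theta H$ through smooth cutoffs, where $\theta=(\tilde\kappa,\tilde\zeta)/(\tilde\zeta,\tilde\zeta)$. The asymptotic power under $P$ is then at most
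\[
\mu\alpha+\E\big(e^{Z-\Var Z/2}-\mu\,e^{Z'-\Var Z'/2}\big)_+ .
\]
Here $(Z,Z')$ is centered normal, and $\Var(Z-Z')=\lambda^2I_*$ by Eq.~(\ref{eq:gram}). The infimum over $\mu$ is the Neyman--Pearson power for two Gaussian shifts at distance $\lambda\sqrt{I_*}$. This is Eq.~(\ref{eq:envelope}).\hfill$\square$

\subsection{Performance of the network measures}

The proof of Theorem~\ref{th:net} treats two cases together. For a regular null sequence put $\epsilon_N=N^{-1/2}$. For the model (\ref{eq:model}) with $m\ln N\to0$ put $\epsilon_N=N^{-1/2}+m^q$. In both cases we scale $v$ to unit variance, which leaves the ranks unchanged. Let $G$ be the Gaussian law with the same autocorrelation $r^{(N)}$, and let $r$ be the limit of $r^{(N)}$. For step functions write $U(\psi)=\bar\psi(v)-\E_G\psi$.

\emph{Linearization.} We argue as for empirical copulas \cite{vaart}. By Eq.~(\ref{eq:var}) in the first case and Eq.~(\ref{eq:avg}) in the second, $U(\psi)=O_P(\epsilon_N)$. For the same reasons, a deterministic $o(1)$ shift of the thresholds changes $U(\psi)$ by $o_P(\epsilon_N)$.

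The last statement holds uniformly over shifts of size at most $C\epsilon_N$. Indeed, a step function is a linear combination of orthant indicators. These are monotone in the thresholds, and their Gaussian means are Lipschitz. They can therefore be enclosed between the points of a finite grid whose mesh is an arbitrarily small multiple of $\epsilon_N$.

Binning $z$ at $b_i$ is the same as binning $v$ at an empirical quantile $\hat b_i$. Let $\iota_i$ be the indicator that the first entry of a window is at most $b_i$. The empirical distribution function equals $\Phi(b_i)+O(1/N)$ at $\hat b_i$. Comparison with its values at $b_i\pm C\epsilon_N$ shows that $\hat b_i-b_i=O_P(\epsilon_N)$, and then
\[
\hat b_i-b_i=-U(\iota_i)/\Phi'(b_i)+o_P(\epsilon_N).
\]

Regard $W$ as a step function. The derivative of its Gaussian mean with respect to $b_i$ is $-\Phi'(b_i)D_i$, where
\[
D_i=\sum_{j=1}^L\E\big[\,W|_{s_j=b_i+0}-W|_{s_j=b_i}\;\big|\;s_j=b_i\big].
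\]
Consequently,
\[
\sum_\gamma W\hat p=\E_GW+U\Big(W+\sum_iD_i\iota_i\Big)+o_P(\epsilon_N).
\]

Let $O_k$ be the indicator that entries $1$ and $1+k$ have opposite signs. For $W=O_k$ all $D_i$ vanish by symmetry, so that
\[
\hat r_k=r_k^{(N)}-\pi(1-r_k^2)^{1/2}\,U(O_k)+o_P(\epsilon_N).
\]
Altogether, $M_W=U(W^\sharp)+o_P(\epsilon_N)$ with
\begin{equation}
\label{eq:sharp}
W^\sharp=W+\sum_iD_i\iota_i+\pi\sum_{k<L}\sqrt{1-r_k^2}\;\frac{\partial\,\E_rW}{\partial r_k}\,O_k .
\end{equation}

\emph{Size.} The signs of $z_t$ and $v_t$ differ for an expected fraction $O(N^{-1/2}+m)$ of the times. In the model (\ref{eq:model}), those of $v_t$ and $s_t$ differ with probability $O(m)$. Together with Eq.~(\ref{eq:var}) for $L=k+1$, this gives
\[
\E|\hat r_k-r_k^{(N)}|\le C(m+\sqrt{k/N})
\]
for $k\le\lceil\ln N\rceil$, with $m=0$ in the null case. The autocorrelation of the surrogates thus converges to $r$ in $\ell^1$, in probability. Along almost surely convergent subsequences, the surrogates form a regular null sequence. By Lemma~\ref{lem:avg}(i) and the linearization, $\sqrt NM^*$ has conditionally the same limit law as $\sqrt NM$ under the null hypothesis.

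For $M_W$ this law is centered normal with variance $\sigma_W^2=\lr{W^\sharp}{W^\sharp}$. For $M_0$ it is the law of the $\ell^1$ norm of a centered normal vector. In both cases it is either continuous or concentrated at zero. If it is continuous, the first condition in Eq.~(\ref{eq:test}) has limiting probability $\alpha$. Otherwise the second condition has limiting probability zero. The ranks do not depend on $h$, so part (i) follows.

\emph{Choice of coefficients.} If $\eta<c_\alpha\sigma_W$, Eq.~(\ref{eq:avg}) shows that the power of $M_W$ tends to $\Phi(\lambda\beta_*-c_\alpha)$ with $\beta_*=\beta(W^\sharp)/\sigma_W$. Kernels of finite range that are orthogonal to $\tilde\zeta$ are dense in the orthogonal complement of $\tilde\zeta$. We can therefore choose one with
\[
(a,a)=1,\quad(a,\tilde\zeta)=0,\quad(a,\tilde\kappa)>\sqrt{I_*}-\varepsilon .
\]
Take the thresholds $i/J$ with $|i|\le J^2$. Let $\tau$ map each bin to its right end point and the top bin to $J+1/J$. Set
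\begin{equation}
\label{eq:W}
W(z_1,\dots,z_L)=\psi_a\big(\tau(z_1),\dots,\tau(z_L)\big).
\end{equation}
We claim that $W^\sharp\to\psi_a$ in $L^2$ as $J\to\infty$, up to an additive constant.

First, $|\tau(z)-z|\le(1+z^2)/J$, so $W\to\psi_a$. Second, $\partial\,\E_rW/\partial r_k$ is the mean of $W$ times a quadratic polynomial. It tends to zero because $\psi_a$ lies in a chaos of order $q\ge3$.

Third, $\partial_j\psi_a$ lies in the chaos of order $q-1$. The function $\sum_j\E[\partial_j\psi_a\,|\,s_j=z]$ is therefore a multiple of $H(z)$. By Eqs.~(\ref{eq:parts}) and (\ref{eq:gram}), its scalar product with $H$ is $(a,\tilde\zeta)=0$, so it vanishes. By the mean value theorem, $JD_i$ differs from the value of this function at $b_i$ by at most $C(1+|b_i|)^C/J$. Hence $|D_i|\le C(1+|b_i|)^C/J^2$. At most $J|z|+1$ thresholds lie between $0$ and $z$, so
\[
\Big|\sum_iD_i[\iota_i(z)-\iota_i(0)]\Big|\le C(1+|z|)^{C+1}/J .
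\]
This proves the claim. It follows that $\sigma_W\to1$ and $\beta(W^\sharp)\to(a,\tilde\kappa)$, which gives part (ii) for large $J$.

Finally, $W$ is also a step function on any finer network, and there $M_0\ge|M_W|/\max|W|$. If $\sqrt Nm^q\to\infty$, then $M_W=m^q[\beta(W^\sharp)+o_P(1)]$ with $\beta(W^\sharp)>0$. So $\sqrt NM_0\to\infty$ in probability, while the critical value of $\sqrt NM_0$ remains bounded in probability. This is part (iii).\hfill$\square$

\subsection{Lorenz data}
\label{sec:lorenz}

It remains to prove Theorem~\ref{th:lorenz}. The Lorenz equations are
\begin{gather*}
\dot X=10(Y-X),\qquad\dot Y=28X-Y-XZ,\\
\dot Z=XY-\tfrac83Z ,
\end{gather*}
and $x_t=X(t\,\delta t)$. The attractor is compact and has a unique physical measure \cite{tucker}. This measure is therefore invariant under $(X,Y,Z)\mapsto(-X,-Y,Z)$. All odd cumulants of $x$ vanish, and we may take $q=4$.

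\emph{Mixing.} We use three facts from the proof that this flow mixes exponentially \cite{amv,am,at}.

(a) The flow is a factor of a suspension over a skew product whose roof function is constant on fibers. The fibers are mapped into local strong stable manifolds, which contract at a uniform exponential rate.

(b) The quotient semiflow $F_t$ satisfies
\[
|\Cov(f,g\circ F_t)|\le Ce^{-ct}\|f\|_*\sup|g|
\]
for all bounded measurable $g$. Here $\|f\|_*$ is a branchwise H\"older norm of $f$ and its first two derivatives along the flow. This is Theorem~2.1 of Ref.~\onlinecite{am}, as extended in Ref.~\onlinecite{at}.

(c) The fiber average $\bar f$ of a smooth observable $f$ obeys $\|\bar f\|_*\le C\|f\|_{C^3}$ \cite{butterley,am,at}.

Consider $g(x_n,\dots,x_{n'})$ as a function of the state at time $n\,\delta t/2$. By (a), it differs from its fiber average by at most $Ce^{-cn}\|g\|$. After this replacement, its covariance with an observable $f$ at time zero involves only $\bar f$. Facts (b) and (c) then give, with a new $c>0$,
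\begin{equation}
\label{eq:two}
|\Cov(f,g(x_n,\dots,x_{n'}))|\le Ce^{-cn}\|f\|_{C^3}\|g\|.
\end{equation}

We deduce Eq.~(\ref{eq:mix}), with an exponential rate, by induction on $K$. Let $t_1\le\dots\le t_K\le0$. The product $f=x_{t_1}\cdots x_{t_K}$ is a function of the state at step $t_1$, and its $C^3$ norm is at most $Ce^{c'(t_K-t_1)}$. If $c'(t_K-t_1)\le cn/2$, Eq.~(\ref{eq:two}) suffices. This includes the case $K=1$.

Otherwise two consecutive $t_j$ are at least $cn/(2c'K)$ apart. Split $f=f_1f_2$ at this gap. Then
\begin{multline*}
\Cov(f_1f_2,g)=\Cov(f_1,f_2g)+\E f_1\Cov(f_2,g)\\
-\Cov(f_1,f_2)\,\E g .
\end{multline*}
Since $x$ is bounded, we may cut off $f_2$ outside the range of $x$, so that $\|f_2g\|\le C\|g\|$. Each term is exponentially small in $n$ by the induction hypothesis.

\emph{The fourth cumulant.} Let $\kappa_c$ be the fourth cumulant of $X$ in continuous time. We show that it does not vanish identically. Eliminating $Y$ and solving for $Z$ on the attractor gives
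\begin{gather*}
\ddot X+11\dot X-270X+10XZ=0,\\
Z(t)=\int_{[0,\infty)}X(t-u)^2\,\nu(du),
\end{gather*}
with $\nu=\frac1{20}\delta_0+\frac{13}{15}e^{-8u/3}du$.

Suppose that $\kappa_c\equiv0$, and let $\varrho(t)=\E\,X(0)X(t)$. We multiply the first equation by $X(0)$ and average. The fourth moments factorize, so for all real $t$
\begin{multline*}
\ddot\varrho+11\dot\varrho+(10\,\E Z-270)\varrho\\
+20\int\varrho(u)\varrho(t-u)\,\nu(du)=0 .
\end{multline*}
The Fourier transform of $\varrho$ is thus supported on the real zeros of
\[
-\omega^2+11i\omega+10\,\E Z-270+20\int\varrho(u)e^{-i\omega u}\nu(du).
\]
This function is analytic near the real axis and nonzero for large $|\omega|$, so it has finitely many real zeros. But $\varrho$ is integrable by exponential mixing, and its transform is continuous. Hence $\varrho\equiv0$, which contradicts $\E X^2>0$.

\emph{The stepsize.} The vector field is polynomial and the attractor is compact. All orbits on it therefore extend to uniformly bounded analytic functions on a common strip around the real time axis. It follows that $\kappa_c$ is real analytic.

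Since $\zeta(0)=4$, the equality $I_*=0$ means that
\begin{equation}
\label{eq:exc}
\kappa_c(\delta t\,\mathbf t)=\tfrac14\kappa_c(0)\,\zeta(\mathbf t)\quad\text{for all }\mathbf t\in\mathbb Z^4 .
\end{equation}
If this held for infinitely many $\delta t$ in a bounded interval, it would hold for all $\delta t\ge0$ by analyticity. Take $\delta t=0$ and spread the times $t_i$ apart, so that $\zeta(\mathbf t)\to0$. This gives $\kappa_c(0)=0$. By Eq.~(\ref{eq:exc}), $\kappa_c$ then vanishes on a dense set and hence everywhere, which was excluded above.\hfill$\square$

\section{Discussion}
\label{sec:discussion}

Reference~\onlinecite{laut} found that two network measures perform about as well as the NLPE. For the model (\ref{eq:model}), Theorems~\ref{th:bound} and~\ref{th:net} extend the comparison to all measures and all surrogate algorithms. A weighted symbolic network achieves the largest possible asymptotic power, up to an arbitrarily small loss. A test can exceed Eq.~(\ref{eq:envelope}) only by rejecting some linear processes too often. For a test that starts by remapping the data to a Gaussian distribution, as recommended in Ref.~\onlinecite{laut}, the bound applies with $\alpha$ equal to its actual rejection probability for the twin.

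The limit is set by the first higher cumulant of the signal. The dimension and the Lyapunov exponents of the attractor do not appear in it. The symmetry of the Lorenz equations removes the third cumulant of the $x$ coordinate and raises the limit from $N^{-1/6}$ to $N^{-1/8}$. The difference $I-I_*$ is the part of the nonlinearity that a static measurement function can imitate.

The results are asymptotic, and they do not decide which measure is best for a few thousand data points or for a particular light curve. We have not computed how far the NLPE or the recurrence network fall below the bound. The optimal coefficients depend on the signal and the noise. The measure $M_0$ avoids this on a sufficiently fine network, but is shown to reach only the optimal scaling. The model also does not cover noise that is distorted before the mixing.

For the Lorenz system, the impossibility of detection below $N^{-1/8}$ holds for every stepsize. Our argument does not locate the exceptional stepsizes, if there are any, at which the limit could be higher. Since $\zeta$ is invariant under time reversal, a single inequality $\E\,x_0^3x_k\ne\E\,x_0x_k^3$ shows that a given stepsize is not exceptional.

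In summary, a weak, rapidly mixing signal with $I_*>0$ reveals its nonlinearity once $Nm^{2q}I_*$ is of order one. The link weights of a symbolic network suffice to extract the available evidence.

\end{document}
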